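\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ak}{\mathcal{A}_k}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\one}{\mathbf{1}}

\title{Tight Bounds and a Dimension Barrier for\\ Testing Closeness of Multivariate Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study closeness testing under the multivariate $\Ak$-distance: given samples from two arbitrary distributions on $\R^d$, decide whether they are equal or have total discrepancy at least $\eps$ on some $k$ disjoint axis-aligned boxes. Diakonikolas, Kane and Liu (STOC 2024) gave a tester with $O(2^{d/3}k^{6/7}\log^{3d}(k)/\eps^{\alpha_d})$ samples, where $\alpha_d$ is doubly exponential in $d$. They asked for the right dependence on $\eps$, and conjectured that its degree is independent of $d$.

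We settle their question for $d=2$ and $d=3$, where the sample complexity is $\widetilde\Theta(k^{6/7}/\eps^{8/7}+k^{1/2}/\eps^2)$. In high dimensions we show that their exponent $\alpha_d$ cannot be lowered below $2^{\Omega(d)}$ while the rest of their bound is kept. Among bounds of the form $k^{\gamma}(\log(k)/\eps)^{\mathrm{poly}(d)}$, the best possible exponent is $\gamma=1-\Theta(1/\log d)$. We attain it with a tester whose dependence on $1/\eps$ is quadratic, up to logarithms, in every dimension.
\end{abstract}

\section{Introduction}

In closeness testing we receive samples from two unknown distributions $p$ and $q$ and must decide whether they are equal or far apart. For continuous distributions, no finite sample suffices if ``far'' refers to the $L_1$ distance. A standard remedy is to count only the discrepancy that can be witnessed by $k$ simple sets. Taking these sets to be disjoint intervals, or disjoint axis-aligned boxes in $\R^d$, gives the $\Ak$-distance.

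On the line, Diakonikolas, Kane and Nikishkin~\cite{DKN15} showed that the sample complexity is $\Theta(k^{4/5}/\eps^{6/5}+k^{1/2}/\eps^2)$. Their key idea is that the problem is governed by the relative order of a few nearby samples. A discrepancy on an interval that is too light to be located can still be detected, because it cannot cancel between boundaries placed at random sample points. Conversely, Ramsey's theorem shows that order is all a tester can use, so a small pattern that looks balanced to two samples yields a matching lower bound.

Much less is known for $d\ge2$. Diakonikolas, Kane and Liu~\cite{DKL24} proved that $\Omega(\min\{k^{6/7}/\eps^{8/7},k\})$ samples are necessary and that
\begin{equation}\label{eq:dkl}
C\,2^{d/3}\,k^{6/7}\log^{3d}(k)/\eps^{\alpha_d},\qquad \alpha_d=O\big(d^2 2^{2^{d+1}}\big),
\end{equation}
samples suffice, where $C$ is a universal constant. This determines the exponent of $k$ when $d$ and $\eps$ are constants. However, as soon as $1/\eps$ is a small power of $k$, the bound~\eqref{eq:dkl} exceeds the cost of learning both distributions. They left the dependence on $\eps$ as an open question, and conjectured that it is a polynomial of fixed degree, independent of $d$.

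We approach this question with the idea of~\cite{DKN15}. The role of a random boundary is played by a corner whose coordinates are taken from $r$ sample points, and we ask how large $r$ must be for such corners to see a constant fraction of the discrepancy. We show that $r=2$ suffices in dimensions two and three, which gives the optimal sample complexity there. In general $r=O(\log d)$ suffices, and we construct patterns showing that this order is the right one.

\subsection{Related and Prior Work}

\noindent{\bf Discrete Closeness Testing.} The problem was introduced to property testing in~\cite{BFR00} and solved optimally in~\cite{CDVV14}. We use the $L_2$ tester of the latter paper together with the flattening technique of~\cite{DK16}. Our lower bounds hide light elements among heavy ones, as in~\cite{BFR00,Val11}.

\smallskip
\noindent{\bf Voting and Scrambling Orders.} Our argument for large $d$ treats the facets of a box as voters and the points as candidates. It uses a smoothed maximal lottery~\cite{Fis84}. The idea of drawing a small winning committee from a lottery comes from social choice; see~\cite{JMW20,CLR25}. The matching lower bound uses the scrambling orders of Spencer~\cite{Spe71}, who credits the construction to Hajnal.

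\smallskip
\noindent{\bf Comparison with Prior Work.} The closest work is~\cite{DKL24}. Like their tester, ours builds a grid from samples and examines dyadic boxes of the grid, a device that goes back to~\cite{DKP19}. The analyses differ. They find discrepancy in a box spanned by two samples through a density increment, which loses a factor $\eps^{\Theta(\alpha_d)}$. We use orthants inside light cells, and lose a factor that does not depend on $\eps$ at all. Our planar lower bound uses their diamond pattern and their multivariate form of the Ramsey reduction. Its only new feature is that it continues past $k$ samples. The lower bound for large $d$ is new.

\section{Our Results and Techniques}

\subsection{Basic Definitions}

A \emph{box} is a product of intervals. For distributions $p,q$ on $\R^d$, let
\[
\|p-q\|_{\Ak}=\sup\sum_{j=1}^k|p(R_j)-q(R_j)|,
\]
where the supremum is over pairwise disjoint boxes. Let $S(d,k,\eps)$ be the least number of samples that distinguishes $p=q$ from $\|p-q\|_{\Ak}\ge\eps$, with probability at least $2/3$, for all $p$ and $q$. Throughout, $k\ge2$ and $0<\eps\le1/8$, and $\log$ is to base two. Constants in $O$, $\Omega$ and $\Theta$ are absolute. A tilde hides a factor $(d\log(k/\eps))^{O(d^2)}$, which is polylogarithmic for fixed $d$. We write
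\[
M_r(k,\eps)=k^{\frac{2r+2}{2r+3}}\big/\eps^{\frac{2r+4}{2r+3}},
\]
so that $M_1=k^{4/5}/\eps^{6/5}$ and $M_2=k^{6/7}/\eps^{8/7}$.

A finite measure on $\R^d$ is \emph{continuous} if its one-dimensional marginals have no atoms. The \emph{distribution function} of a signed measure $\mu$ is $F(a)=\mu(\{x:x_i\le a_i\text{ for all }i\})$. The \emph{grid} of a tuple $Y$ of points is $G(Y)=\prod_{i=1}^d\{y_i:y\in Y\}$.

\subsection{Our Results}

Our first result answers the question of~\cite{DKL24} in the plane and in space.

\begin{theorem}[Dimensions two and three]\label{thm:low}
For $d\in\{2,3\}$,
\[
S(d,k,\eps)=\widetilde\Theta\big(k^{6/7}/\eps^{8/7}+k^{1/2}/\eps^2\big).
\]
\end{theorem}

The upper bound is a case of the next theorem. Put $r_1=1$, $r_2=2$, and
\[
r_d=\min\{d-1,\ 2\lceil8\ln(2d)\rceil\}\qquad(d\ge3).
\]

\begin{theorem}[Upper bound]\label{thm:upper}
For every $d\ge2$ we have $S(d,k,\eps)=\widetilde O\big(M_{r_d}(k,\eps)+k^{1/2}/\eps^2\big)$. The same bound holds for the running time of the tester.
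\end{theorem}

In high dimensions the exponent of $k$ cannot stay at $6/7$.

\begin{theorem}[Lower bound]\label{thm:lower}
If $r\ge1$ and $d\ge r2^r\ln(20\log k)$, then $S(d,k,\eps)=\Omega\big(M_r(\lfloor k/2^d\rfloor,\eps)\big)$.
\end{theorem}

\begin{corollary}\label{cor:main}
The following hold for all sufficiently large $d$.
\begin{enumerate}
\item[(a)] If $S(d,k,\eps)\le A\,k^{6/7}\log^B(k)/\eps^{\alpha}$ for all $k$ and $\eps$, where $A,B,\alpha\ge1$, then $\log A+B+\alpha\ge2^{\Omega(d)}$. In particular, \eqref{eq:dkl} can hold only with $\alpha_d\ge2^{\Omega(d)}$.
\item[(b)] If $\eps$ is a constant and $(\log\log k)^2\le d\le(\log k)^{1/3}$, then $S(d,k,\eps)=k^{1-\Theta(1/\log d)}$.
\item[(c)] The best exponent $\gamma$ in a bound $S(d,k,\eps)\le k^\gamma(\log(k)/\eps)^{\mathrm{poly}(d)}$ is $1-\Theta(1/\log d)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), apply Theorem~\ref{thm:lower} with $r=3$, $\eps=1/8$ and $\log k=\lfloor e^{d/24}/20\rfloor$. Taking logarithms gives
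\[
(8/9-6/7)\log k\le O(d)+\log A+B\log\log k+3\alpha .
\]
For (b), apply Theorem~\ref{thm:upper}, and Theorem~\ref{thm:lower} with $r=\lfloor(\log d)/4\rfloor$. In this range both $2^d$ and $(d\log k)^{O(d^2)}$ are $k^{o(1/\log d)}$. For (c), the upper bound is Theorem~\ref{thm:upper}. The lower bound is (b) with $\log\log k=\lfloor\sqrt d\rfloor$, for which $(\log k)^{\mathrm{poly}(d)}=k^{o(1/\log d)}$.
\end{proof}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
\bf Setting & \bf This work & \bf Previous work~\cite{DKL24}\\ \hline\hline
$d\in\{2,3\}$, upper bound & $\widetilde O(k^{6/7}/\eps^{8/7}+k^{1/2}/\eps^2)$ & $\widetilde O(k^{6/7}/\eps^{\alpha_d})$\\ \hline
$d\ge2$, lower bound & $\Omega(k^{6/7}/\eps^{8/7})$ & $\Omega(\min\{k^{6/7}/\eps^{8/7},k\})$\\ \hline
any $d\ge2$, upper bound & $\widetilde O(k^{1-\Omega(1/\log d)}/\eps^2)$ & $\widetilde O(k^{6/7}/\eps^{\alpha_d})$\\ \hline
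range of Corollary~\ref{cor:main}(b) & $k^{1-\Theta(1/\log d)}$ & $\Omega(k^{6/7})$\\ \hline
\end{tabular}
\caption{Sample complexity of $\Ak$ closeness testing on $\R^d$.}
\end{table}

Thus the conjecture of~\cite{DKL24} is false if it is read as a statement about the exponent in~\eqref{eq:dkl}. It also has a weaker reading, in which the leading constant may be an arbitrary function of $d$. We do not decide that version, and for fixed $d\ge4$ we do not determine the sample complexity for every $\eps$. For such $d$, Theorem~\ref{thm:upper} is optimal up to logarithmic factors when $\eps\le k^{-(2r_d+1)/(4r_d+4)}$, whereas \eqref{eq:dkl} remains the better bound for constant $\eps$.

\subsection{Our Techniques}

Suppose that each of $k$ boxes has discrepancy $\delta=\eps/k$, and that we draw about $m$ samples. If $m\delta\gg1$, the grid of the sample approximates every box well, and the problem becomes discrete. The difficult case is $m\delta\ll1$, when the discrepancy may cancel inside the cells of the grid.

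Our main structural statement, Proposition~\ref{prop:grid}, says that for each box the $r$-tuples whose grid contains a corner with discrepancy of order $\delta$ have measure of order at least $\delta^r$. The bound does not involve the mass of the box, which is why no power of $\eps$ is lost. We therefore find about $k(m\delta)^r$ light grid boxes with discrepancy about $\delta$. An $L_2$ tester detects them once $k(m\delta)^{r+2}\gg\sqrt m$, that is, once $m\gg M_r(k,\eps)$.

Using one point per coordinate proves the statement with $r=d$. To do better, one point has to supply several coordinates. In three dimensions we argue by continuation. If $F$ is small on all two-point grids, then wherever $F$ is large it is locally a sum of univariate functions, and this structure spreads until it contradicts the discrepancy. In higher dimensions, two points drawn from a maximal lottery can replace a constant fraction of the facets of the box. After $O(\log d)$ rounds, every facet passes through a sample.

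For the lower bounds we follow~\cite{DKN15}. We reduce to testers that see only the order of the samples, and use many copies of a ``mini-bucket'' on which any $r+1$ samples look balanced. Our new mini-bucket consists of the vertices of many concentric boxes, each vertex labelled by the parity of its signs. The side lengths are scrambled so that each of $r+1$ samples is the closest to the origin in some coordinate. The order does not reveal its sign in that coordinate, and so says nothing about its label.

\section{Algorithm for Multivariate $\Ak$ Closeness Testing}

\subsection{The Tester}

The analysis rests on two propositions. The first is proved in Sections~\ref{sec:three} and~\ref{sec:high}.

\begin{definition}
We say that $(d,r,c)$ is \emph{admissible} if the following holds. Let $\nu$ be a continuous measure on $\R^d$, let $\mu$ be a signed measure with $|\mu|\le\nu$ and distribution function $F$, and let $R$ be a compact box with $|\mu(R)|\ge\delta>0$. Then
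\[
\nu^{\otimes r}\big(\{Y:\ |F(a)|\ge c\delta\text{ for some }a\in G(Y)\cap R\}\big)\ge c\delta^r .
\]
\end{definition}

Since $\nu$ is continuous, we may equally require $a$ to lie in the interior of $R$. Since $\nu(\R^d)\ge\delta$, admissibility is preserved when $r$ increases.

\begin{proposition}\label{prop:grid}
For every $d\ge1$, the triple $(d,r_d,2^{-O(d^2)})$ is admissible.
\end{proposition}

The second follows from known discrete testers, and we prove it in Appendix~\ref{app:discrete}.

\begin{proposition}\label{prop:discrete}
Let $1\le n\le m$. For distributions $p,q$ on a finite set, $O(m\log(1/\beta))$ samples suffice to distinguish, with error probability at most $\beta\le1/3$, between $p=q$ and
\begin{equation}\label{eq:signal}
\sum_B\frac{(p_B-q_B)^2}{1+n(p_B+q_B)}\ge\frac1{m\sqrt n}.
\end{equation}
\end{proposition}

A finite set $Y\subset\R^d$ cuts each coordinate axis into consecutive intervals. Merging these from left to right in groups of $2^h$ gives the intervals of \emph{level} $h$. Choosing one level for each axis gives a partition of $\R^d$ into boxes, which we call a \emph{dyadic partition of $Y$}. There are $O(\log|Y|)^d$ dyadic partitions. A box is \emph{aligned with $Y$} if each of its sides is a union of level-$0$ intervals. Such a box is a disjoint union of $O(\log|Y|)^d$ members of dyadic partitions.

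\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
{\bf Algorithm} Grid-Test$(p,q,k,\eps)$\\
Input: sample access to distributions $p,q$ on $\R^d$, and parameters $k,\eps$.\\
Output: ``YES'' if $p=q$; ``NO'' if $\|p-q\|_{\Ak}\ge\eps$.
\begin{enumerate}
\item Let $r=r_d$ and let $C$ be a large absolute constant. Let $m\ge4$ be the least integer with $m\ge L^{Cd^2}(M_r(k,\eps)+k^{1/2}/\eps^2)$, where $L=\lceil\log m\rceil$.
\item From $(p+q)/2$, draw a set $Y_1$ of $8mL$ samples and a set $Y_2$ of $\Poi(2m)$ samples. Here and below, break ties by giving every coordinate of every sample an independent uniform key in $[0,1]$.
\item For each dyadic partition of $Y_1\cup Y_2$ and each $n\in\{m,\min(k,m)\}$, run the tester of Proposition~\ref{prop:discrete} on the distributions that $p$ and $q$ induce on the partition. Use fresh samples, and let $1/\beta$ be $100$ times the number of tests.
\item Output ``NO'' if some test rejects, and ``YES'' otherwise.
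\end{enumerate}}}
\medskip

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We have $L=O(\log(k/\eps)+d^3)$ and $\log(k/\eps)=O(L)$. With probability at least $0.99$ we have $|Y_2|\le4m$, and we may abort otherwise. There are then $L^{O(d)}$ tests. Each needs only the counts of the occupied boxes, which gives the bounds on samples and time. If $p=q$, all tests accept with probability at least $0.99$. It remains to prove soundness.

Let $\Phi_i$ be the distribution function of the $i$-th marginal of $(p+q)/2$. Replace a coordinate $x_i$ with key $U$ by $\Phi_i(x_i^-)+U(\Phi_i(x_i)-\Phi_i(x_i^-))$. Almost surely this preserves every comparison that the algorithm makes. It sends disjoint boxes to boxes with disjoint interiors and the same probabilities. We may therefore assume that $\nu=p+q$ is continuous and supported on $[0,1]^d$, and ignore boundaries of boxes. Put $\mu=p-q$, and fix disjoint boxes $R_1,\dots,R_k$ with $\sum_j|\mu(R_j)|\ge\eps/2$.

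Divide each axis into $4m$ intervals of marginal $\nu$-mass $1/(2m)$. The set $Y_1$ hits all of them, except with probability $4dm\,e^{-2L}\le0.01$. Fix such a set $Y_1$. Each of its level-$0$ intervals has marginal mass at most $1/m$.

Each side of each $R_j$ is a disjoint union of $O(L)$ intervals of $Y_1$ of various levels and at most two \emph{fragments}, each of which lies inside one level-$0$ interval. Taking products cuts the boxes into at most $kL^{O(d)}$ disjoint \emph{pieces}. The \emph{type} of a piece consists of the set $T$ of coordinates in which its side is a fragment, together with the levels of its other sides. Discard the pieces whose discrepancy is below $\eps/4$ divided by the number of pieces. Group the others by type, and by discrepancy up to a factor of two. There are $L^{O(d)}$ groups. Hence there are $K$ pieces of one type, each with discrepancy at least $\delta$, such that
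\begin{equation}\label{eq:pieces}
K\le kL^{O(d)},\qquad K\delta\ge\eps L^{-O(d)} .
\end{equation}

\smallskip\noindent\emph{Case 1: $T$ is empty.} The pieces are aligned with $Y_1\cup Y_2$. So some dyadic partition of $Y_1\cup Y_2$ has at most $kL^{O(d)}$ members whose total discrepancy is at least $\eps L^{-O(d)}$. Take $n=\min(k,m)$. By Cauchy--Schwarz, the left side of~\eqref{eq:signal} is at least $\eps^2L^{-O(d)}/k$. It suffices to check that $m\sqrt n\ge L^{Cd^2}k/\eps^2$. If $n=k$, this follows from $m\ge L^{Cd^2}k^{1/2}/\eps^2$. If $n=m<k$, it follows from
\begin{equation}\label{eq:m}
m^{r+3/2}\ge L^{Cd^2}k^{r+1}/\eps^{r+2},
\end{equation}
which holds by the choice of $m$.

\smallskip\noindent\emph{Case 2: $T$ is not empty.} The \emph{cell} of a piece is obtained by enlarging each fragment to the level-$0$ interval that contains it. The cells of our $K$ pieces belong to one dyadic partition of $Y_1$, so distinct cells are disjoint. Each cell $D$ has $\nu(D)\le1/m$. In particular $m\delta\le1$.

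Fix a cell $D$, and suppose that it contains $K_D$ of the pieces. Call $Y\in D^r$ \emph{good} if, for some $a\in G(Y)$,
\begin{equation}\label{eq:good}
\big|\mu\big(D\cap\{x:x_i\le a_i\text{ for all }i\in T\}\big)\big|\ge c\delta,
\end{equation}
where $c=2^{-O(d^2)}$ is such that $(|T|,r,c)$ is admissible. Restrict $\mu$ and $\nu$ to $D$ and project them to $\R^T$. The pieces in $D$ have the same sides as $D$ outside $T$. Their projections are therefore disjoint boxes, each with discrepancy at least $\delta$. By admissibility, each of them accounts for good tuples of measure at least $c\delta^r$, with the projection of $a$ in its interior. A tuple has at most $r^d$ grid points, so it is counted for at most $r^d$ pieces. Thus the good tuples have measure at least $cK_D\delta^r/r^d$.

The set $Y_2$ is a Poisson process with intensity $m\nu$. Say that $D$ \emph{succeeds} if $Y_2\cap D$ has exactly $r$ points and they form a good tuple. This has probability at least
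\[
e^{-m\nu(D)}\,\frac{m^r}{r!}\cdot\frac{cK_D\delta^r}{r^d}\ \ge\ 2^{-O(d^2)}K_D(m\delta)^r ,
\]
and distinct cells succeed independently. By~\eqref{eq:pieces} and~\eqref{eq:m},
\begin{equation}\label{eq:count}
K(m\delta)^r\ \ge\ K(m\delta)^{r+2}=\frac{(mK\delta)^{r+2}}{K^{r+1}}\ \ge\ \sqrt m\,L^{(C-O(1))d^2}.
\end{equation}
The expected number of successes is therefore large. By Chebyshev's inequality, with probability at least $0.99$ there are at least $2^{-O(d^2)}K(m\delta)^r$ of them.

In a successful cell, the box in~\eqref{eq:good} is aligned with $Y_1\cup Y_2$. So it contains a member $B$ of a dyadic partition with $|\mu(B)|\ge\delta L^{-O(d^2)}$ and $\nu(B)\le1/m$. Different cells give different boxes $B$, and an $L^{-O(d)}$ fraction of these boxes lie in the same partition. For that partition and $n=m$, the left side of~\eqref{eq:signal} is at least
\[
K(m\delta)^r\delta^2L^{-O(d^2)}\ge m^{-3/2},
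\]
by~\eqref{eq:count}, provided that $C$ is large enough.

In both cases one of the tests satisfies~\eqref{eq:signal}, and the algorithm outputs ``NO'' with overall probability at least $0.96$.
\end{proof}

\subsection{Two Points Suffice in Three Dimensions}\label{sec:three}

Write $\nu_i$ for the $i$-th marginal of $\nu$. If $|\mu|\le\nu$, then moving the $i$-th coordinate across an interval $I$ changes $F$ by at most $\nu_i(I)$. In particular $F$ is continuous. This already lets one extra point pay for one extra dimension.

\begin{lemma}\label{lem:step}
If $(d,r,c)$ is admissible, then so is $(d+1,r+1,c/4^{r+1})$.
\end{lemma}

\begin{proof}
Write $R=R'\times[s,t]$ and $h(u)=\mu(R'\times(-\infty,u])$. One of $|h(s)|$ and $|h(t)|$ is at least $\delta/2$, and $\nu_{d+1}([s,t])\ge\delta$. So $|h|\ge\delta/4$ on some interval $I\subseteq[s,t]$ with $\nu_{d+1}(I)=\delta/4$. Let the first point have last coordinate $u\in I$. Restrict $\mu$ to $\{x_{d+1}\le u\}$ and project it to $\R^d$. The result has distribution function $F(\cdot,u)$, is dominated by the projection of $\nu$, and has discrepancy at least $\delta/4$ on $R'$. Apply the hypothesis to the other $r$ points, and use Fubini's theorem.
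\end{proof}

The triple $(0,0,1)$ is trivially admissible, so this proves Proposition~\ref{prop:grid} for $d\le2$. The next lemma saves one point in dimension three. In it, $\{i,j,l\}=\{1,2,3\}$, and $F(x_i,x_j;t)$ is the value of $F$ at the point whose $l$-th coordinate is $t$.

\begin{lemma}\label{lem:rigid}
Let $\mu$ be a signed measure on $\R^3$ with $|\mu|$ continuous, let $R=R_1\times R_2\times R_3$ be a compact box, and let $\tau>0$. Put
\[
N_l=\Big\{(x_i,x_j)\in R_i\times R_j:\ \max_{t\in R_l}|F(x_i,x_j;t)|>\tau\Big\}.
\]
If $|\mu|(\{x\in\R^3:(x_i,x_j)\in N_l\})=0$ for each $l$, then $|\mu(R)|\le152\tau$.
\end{lemma}

\begin{proof}
Scale so that $\tau=1$. Call a closed rectangle $J\subseteq R_i\times R_j$ \emph{empty} if the cylinder $\{x\in\R^3:(x_i,x_j)\in J\}$ has $|\mu|$-measure zero. For two points of an empty rectangle, and every $t$,
\begin{equation}\label{eq:add}
F(x_i,x_j;t)-F(x_i',x_j;t)-F(x_i,x_j';t)+F(x_i',x_j';t)=0 .
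\end{equation}
We may assume that none of the three rectangles $R_i\times R_j$ is empty, since otherwise $\mu(R)=0$.

We will grow rectangles continuously inside $R_i\times R_j$, using two facts. First, the closure of an increasing union of empty rectangles is empty, because $|\mu|$ is continuous. Second, a closed rectangle contained in $N_l$ stays empty after a small enlargement, because $N_l$ is relatively open. So if emptiness implies containment in $N_l$ at every stage, emptiness persists to the end.

\smallskip\noindent\emph{Step 1.} Let $o\in R$, and let $J_i\subseteq R_i$ and $J_j\subseteq R_j$ be closed intervals containing $o_i$ and $o_j$. Suppose that $F$ stays within $h$ of $F(o)$ on the two corresponding axis-parallel segments through $o$, and that $|F(o)|>2h+1$. Then $J_i\times J_j$ is empty.

To see this, grow a rectangle from the point $(o_i,o_j)$ to $J_i\times J_j$. While it is empty, \eqref{eq:add} gives $|F(\cdot,\cdot\,;o_l)|\ge|F(o)|-2h>1$ on it, so it lies in $N_l$.

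\smallskip\noindent\emph{Step 2.} Call an edge of $R$ \emph{flat} if the maximum and minimum of $F$ on it differ by at most $6$. Every vertex $o$ of $R$ with $|F(o)|>7$ lies on a flat edge.

Suppose not. For each $i$, follow the edge in direction $i$ from $o$ until $F$ first differs from $F(o)$ by $3$, and let $J_i$ be the interval traversed. By Step~1, all three two-dimensional projections of $J_1\times J_2\times J_3$ are empty. Grow this box to $R$. While its three projections are empty, \eqref{eq:add} shows that the increment of $F$ across $J_l$ is the same on every line in direction $l$ through the box. This increment is $\pm3$, so $|F|\ge3/2$ at one of its two ends. Hence each projection lies in the corresponding set $N_l$. It follows that the projections of $R$ are empty, a contradiction.

\smallskip\noindent\emph{Step 3.} A vertex with $|F(o)|>13$ lies on exactly one flat edge, since two flat edges would make some $R_i\times R_j$ empty by Step~1 with $h=6$. Now take the flat edge at each vertex where $|F|>19$. Both ends of such an edge have $|F|>13$, so any two of these edges are equal or vertex-disjoint. The number $\mu(R)$ is the alternating sum of $F$ over the eight vertices. Each chosen edge contributes at most $6$ in absolute value, and each remaining vertex at most $19$. Thus $|\mu(R)|\le8\cdot19=152$.
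\end{proof}

\begin{lemma}\label{lem:three}
The triple $(3,2,10^{-6})$ is admissible.
\end{lemma}

\begin{proof}
Let $\tau=\delta/400$, define $N_l$ as in Lemma~\ref{lem:rigid}, and let $E_l=\{x\in\R^3:(x_i,x_j)\in N_l\}$. We claim that $\nu(E_l)\ge\tau/3$ for some $l$. Otherwise, let $\mu'$ be the restriction of $\mu$ to the complement of $E_1\cup E_2\cup E_3$. Its distribution function is within $\tau$ of $F$, so $\mu'$ satisfies the hypothesis of Lemma~\ref{lem:rigid} with threshold $2\tau$. This gives $|\mu'(R)|\le304\tau$, whereas $|\mu'(R)|\ge399\tau$.

For $y\in E_l$, there is $t\in R_l$ with $|F(y_i,y_j;t)|>\tau$. Since $\nu_l(R_l)\ge\delta$, some interval $I$ with $t\in I\subseteq R_l$ has $\nu_l(I)=\tau/2$. Whenever $y'_l\in I$, the point $(y_i,y_j;y'_l)$ lies in $G(y,y')\cap R$ and has $|F|\ge\tau/2$. The pairs $(y,y')$ obtained in this way have measure at least $\tau^2/6\ge10^{-6}\delta^2$.
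\end{proof}

By Lemmas~\ref{lem:step} and~\ref{lem:three}, the triple $(d,d-1,2^{-O(d^2)})$ is admissible for all $d\ge3$.

\subsection{Logarithmically Many Points Suffice in General}\label{sec:high}

We first show that two well-chosen points beat almost every other point on a constant fraction of any given list of criteria.

\begin{lemma}\label{lem:vote}
Let $\nu$ be a finite measure of total mass at least $\theta>0$. Let $(\ell_i)_{i\in A}$ be a nonempty finite family of real functions whose laws under $\nu$ have no atoms. There is a set of pairs $(y,y')$, of $\nu^{\otimes2}$-measure at least $\theta^2/9$, for which the thresholds $b_i=\min\{\ell_i(y),\ell_i(y')\}$ satisfy
\[
\nu\big(\{x:\ \ell_i(x)<b_i\text{ for more than }7|A|/8\text{ indices }i\}\big)<\theta .
\]
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the set of probability measures $\Delta\le\nu/\theta$. Their densities form a nonempty, convex, weakly compact subset of $L_2(\nu)$. Define
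\[
g(\Delta',\Delta)=\frac1{|A|}\sum_{i\in A}\ \Pr_{x\sim\Delta',\,y\sim\Delta}[\ell_i(x)<\ell_i(y)] .
\]
This function is bilinear and separately weakly continuous, so the minimum over $\Delta$ and the maximum over $\Delta'$ may be exchanged~\cite{Sio58}. Since $g(\Delta',\Delta')=1/2$, some $\Delta\in\mathcal D$ has $g(\Delta',\Delta)\le1/2$ for all $\Delta'\in\mathcal D$. Put $u_i(t)=\Delta(\ell_i>t)$, and let
\[
E=\Big\{x:\ \frac1{|A|}\sum_iu_i(\ell_i(x))>\frac12\Big\}.
\]
Then $\nu(E)<\theta$. Otherwise the normalized restriction of $\nu$ to $E$ would be a measure $\Delta'\in\mathcal D$ with $g(\Delta',\Delta)>1/2$.

Draw $y,y'$ independently from $\Delta$. Each $u_i(b_i)$ is the maximum of two independent uniform variables, so $\E[1-u_i(b_i)]=1/3$. By Markov's inequality, the average of $1-u_i(b_i)$ over $i\in A$ is at most $3/8$ with probability at least $1/9$. These pairs have $\nu^{\otimes2}$-measure at least $\theta^2/9$. Since $u_i$ is non-increasing,
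\[
\one[\ell_i(x)<b_i]\le u_i(\ell_i(x))+1-u_i(b_i).
\]
For such a pair and $x\notin E$, the average of the right side is at most $7/8$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:grid}]
It remains to treat $r=2t$, where $t=\lceil8\ln(2d)\rceil$. Let $\ell_1,\dots,\ell_{2d}$ be the functions $\pm x_1,\dots,\pm x_d$, one for each facet of a box. Put $\delta_s=\delta(2\cdot9^d)^{-s}$. After $s$ rounds we will have chosen $2s$ points of $R$, a box $B\subseteq R$ with $|\mu(B)|\ge\delta_s$, and a set $A$ of at most $2d(7/8)^s$ facets that have not yet been moved to a chosen point. Initially $B=R$ and $A=\{1,\dots,2d\}$.

In the next round, apply Lemma~\ref{lem:vote} to the restriction of $\nu$ to $R$, with $\theta=\delta_s/2$, and take any of the pairs that it provides. Let $g_i=\one[\ell_i\ge b_i]$, and let $H$ be the set where at most $7|A|/8$ of the functions $g_i$ vanish. Then $|\mu(B\cap H)|\ge\delta_s/2$. Moreover,
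\[
\one_H=\sum_{T\subseteq A,\ |T|\le7|A|/8}\ \prod_{i\in A\setminus T}g_i\prod_{i\in T}(1-g_i)
\]
expands into at most $3^{|A|}\le9^d$ terms $\pm\prod_{i\in A'}g_i$, each with $|A'|\ge|A|/8$. For one of these terms, the box $B'=B\cap\{\ell_i\ge b_i\text{ for all }i\in A'\}$ has $|\mu(B')|\ge\delta_{s+1}$. Continue with $B'$ and $A\setminus A'$. If $A$ is already empty, choose any pair in $R$ and keep $B$.

After $t$ rounds we have $|A|\le2d(7/8)^t<1$. The chosen points $Y$ lie in $R$, so the original constraints of $R$ are redundant, and every vertex of $B$ belongs to $G(Y)\cap R$. At one of these vertices, $|F|\ge2^{-d}\delta_t$. Whatever happened in the first $s$ rounds, the pairs allowed in the next have measure at least $\delta_s^2/36$. By Fubini's theorem, the resulting tuples have measure at least
\[
\prod_{s<t}\delta_s^2/36=2^{-O(dt^2)}\delta^{2t}.
\]
Since $dt^2=O(d^2)$, this completes the proof.
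\end{proof}

In Appendix~\ref{app:six} we show that Proposition~\ref{prop:grid} fails with $r=2$ in dimension six.

\section{Lower Bounds for Multivariate $\Ak$ Closeness Testing}

Placing $k$ atoms on a line and applying the lower bound for uniformity testing~\cite{Pan08} gives
\begin{equation}\label{eq:pan}
S(d,k,\eps)=\Omega(k^{1/2}/\eps^2).
\end{equation}
For the other bounds, we first reduce to testers that see only order. We then show how a mini-bucket yields a lower bound, and finally construct two mini-buckets.

The \emph{pattern} of a list of points without tied coordinates consists of the $d$ linear orders that the coordinates induce on the list. The \emph{labelled pattern} also records which distribution each point came from. A tester is \emph{order-based} if its acceptance probability depends only on the labelled pattern. The following reduction is due to~\cite{DKN15} for $d=1$, and was extended to the multivariate setting in~\cite{DKL24}. We prove the form that we need.

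\begin{lemma}\label{lem:ramsey}
Let $s\ge S(d,k,\eps)$. Consider a finite family of pairs $(p,q)$ of continuous distributions on $[0,1]^d$, each with $p=q$ or $\|p-q\|_{\Ak}>\eps$. Some order-based tester that takes $s$ samples from each distribution is correct with probability at least $0.64$ on every pair in the family.
\end{lemma}

\begin{proof}
Take a general tester that reads exactly $s$ samples from each distribution. Round all coordinates up to multiples of $1/n$. For large $n$, every far pair in the family keeps distance at least $\eps$, and for every pair the probability of a tie among the samples is at most $0.01$.

Colour each set of $2sd$ positive integers as follows. Split it into $d$ consecutive groups of size $2s$. For each pattern there is one input with that pattern whose $i$-th coordinates form the $i$-th group, for all $i$. The colour is the list of the acceptance probabilities on these inputs, rounded down to multiples of $0.01$. There are finitely many colours. By Ramsey's theorem~\cite{Ram30}, there are $nd$ integers all of whose $2sd$-subsets have the same colour.

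Split these integers into $d$ consecutive blocks of size $n$, and map the rounded $i$-th coordinate increasingly onto the $i$-th block. This preserves equality and $\Ak$-distance. On the resulting inputs without ties, the acceptance probability is within $0.01$ of a function of the labelled pattern. That function is the required tester.
\end{proof}

\subsection{From Mini-Buckets to Lower Bounds}

Let $P,Q$ be continuous distributions with bounded support. Swap them with probability $1/2$. Then choose $j$ independent uniform labels, and draw a point from $P$ or $Q$ according to each label. Let $V_j$ be the law of the labelled pattern. Let $U_j$ be its law when both distributions are replaced by $(P+Q)/2$. The unlabelled pattern has the same law in both experiments, and under $U_j$ the labels are uniform and independent of it. Hence $V_j\le2^jU_j$.

\begin{definition}
The pair $(P,Q)$ is an \emph{$(r,g,\beta)$-mini-bucket} if $g$ disjoint boxes witness $\|P-Q\|_{\mathcal A_g}=2$, and $d_{\mathrm{TV}}(U_j,V_j)\le\beta\binom j2$ for all $j\le r+1$.
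\end{definition}

\begin{proposition}\label{prop:bucket}
Let $r\ge1$ and $K=\lfloor k/g\rfloor$. If $\R^d$ contains an $(r,g,\beta)$-mini-bucket with $\beta K\le1/200$, then $S(d,k,\eps)=\Omega(M_r(K,\eps))$.
\end{proposition}

\begin{proof}
Let $m=\lfloor cM_r(K,\eps)\rfloor$ for a small absolute constant $c$. If $K$ is bounded or $K\eps<1$, then $M_r(K,\eps)=O(1/\eps^2)$ and~\eqref{eq:pan} suffices. We may therefore assume that $K$ and $m$ exceed a large constant, and that
\[
w:=4m\eps/K\le4c(K\eps)^{-1/(2r+3)}\le1 .
\]

Place $n=2(m+K)$ disjoint cubes, called \emph{buckets}, along the diagonal of $[0,1]^d$. Put a scaled copy of $(P,Q)$ in each, and write $H=(P+Q)/2$. We define two random measures $\tilde p$ and $\tilde q$, treating the buckets independently.
\begin{itemize}
\item With probability $m/n$ the bucket is \emph{heavy}, and both measures equal $H/m$ on it.
\item With probability $K/n$ it is \emph{light}. In the YES case both measures equal $(4\eps/K)H$ on it. In the NO case they equal $(4\eps/K)P$ and $(4\eps/K)Q$, in random order.
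\item Otherwise both measures vanish on it.
\end{itemize}
The two measures have the same total mass $W$. With probability at least $0.99$, there are between $m/2$ and $2m$ heavy buckets and between $K/2$ and $2K$ light ones. Then $1/2\le W\le3$. Put $p=\tilde p/W$ and $q=\tilde q/W$. In the YES case $p=q$. In the NO case, taking $g$ boxes in each of $\lceil K/2\rceil$ light buckets gives $\|p-q\|_{\Ak}\ge4\eps/W>\eps$.

Consider independent Poisson processes with intensities $m\tilde p$ and $m\tilde q$. In each bucket, list the points in random order and reveal their labelled pattern. Because the buckets lie along the diagonal, these data determine the labelled pattern of all the points. When $W\ge1/2$, both processes have at least $m/4$ points with probability at least $0.99$. Given their number, the points are independent samples from $p$ and from $q$. Only finitely many pairs $(p,q)$ can occur. So if $S(d,k,\eps)\le m/4$, Lemma~\ref{lem:ramsey} lets us tell YES from NO, from the revealed data, with probability at least $0.62$. We show that this is impossible.

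A heavy bucket receives $\Poi(2)$ points and a light one $\Poi(2w)$. Modify the NO case by using $U_j$ in place of $V_j$ whenever a light bucket has $j\le r+1$ points. This changes the law of the data by at most $K\beta(2w)^2/2\le0.01$ in total variation. After the modification, the two laws for one bucket differ only on outcomes with $j\ge r+2$ points. For such a labelled pattern $\pi$, the YES probability is at least
\[
\frac mn\cdot\frac{e^{-2}2^j}{j!}\,U_j(\pi),
\]
and the two probabilities differ by at most
\[
\frac Kn\cdot\frac{(2w)^j}{j!}\cdot2^jU_j(\pi).
\]
The $\chi^2$-divergences of the $n$ buckets therefore sum to at most
\[
\frac{e^2K^2}{m}\sum_{j\ge r+2}\frac{(8w^2)^j}{j!}\ \le\ \frac{e^{10}K^2w^{2r+4}}{m}\ \le\ 4e^{10}(4c)^{2r+3}.
\]
This sum bounds the Kullback--Leibler divergence between the two product laws. For small $c$, Pinsker's inequality shows that the original YES and NO data are within total variation distance $0.02$, a contradiction.
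\end{proof}

\subsection{A Mini-Bucket in the Plane}

We use the pattern of~\cite{DKL24}. Let $\nu$ be uniform on the diamond $\{|x_1|+|x_2|=1\}$. Let $P$ and $Q$ be $\nu$ conditioned on $x_1x_2>0$ and on $x_1x_2<0$.

\begin{lemma}\label{lem:diamond}
The pair $(P,Q)$ is a $(2,4,0)$-mini-bucket.
\end{lemma}

\begin{proof}
The four quadrants witness the distance. Write $P=\nu+\mu$ and $Q=\nu-\mu$. The distribution function of $\mu$ is $\frac14\max\{0,1-|a_1|-|a_2|\}$. So both marginals of $\mu$ vanish, and so does the $\mu$-measure of every quadrant with its apex on the diamond.

Expand $V_j-U_j$ in products of $\mu$ and $\nu$. The random swap removes the terms with an odd number of factors $\mu$. It remains to show that $\mu\otimes\mu$ and $\mu\otimes\mu\otimes\nu$ give measure zero to every pattern. For $\mu\otimes\mu$, fix one point and use the quadrant property.

For three points, let $Z_{ab}$ be the measure of the event that point $a$ is the middle one in the first coordinate and point $b$ is the middle one in the second. The measure $\mu\otimes\mu\otimes\nu$ is invariant under reflecting either axis, so each of the four patterns in this event has measure $Z_{ab}/4$. We have $Z_{aa}=0$: after fixing point $a$, the event is a disjoint union of products of two quadrants at that point, and at least one of the other two points has law $\mu$. The rows and columns of $Z$ sum to zero because the marginals of $\mu$ vanish. Hence
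\[
Z_{12}=Z_{23}=Z_{31}=-Z_{21}=-Z_{32}=-Z_{13}.
\]
Exchanging the first two points gives $Z_{12}=Z_{21}$. Therefore $Z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
The upper bound is Theorem~\ref{thm:upper}, since $r_2=r_3=2$. The lower bound for $d=2$ follows from Lemma~\ref{lem:diamond}, Proposition~\ref{prop:bucket} and~\eqref{eq:pan}. It holds for all $d\ge2$, because the plane embeds in $\R^d$.
\end{proof}

\subsection{A Mini-Bucket in High Dimensions}

\begin{lemma}\label{lem:scramble}
If $d>r2^r\ln(2n)$, then $\R^d$ contains an $(r,2^d,2^{-n})$-mini-bucket.
\end{lemma}

\begin{proof}
We begin with the orders of~\cite{Spe71}. Choose $z^1,\dots,z^d\in\{0,1\}^n$ so that every assignment of values to at most $r$ positions agrees with some $z^i$. Uniformly random strings fail to do this with probability at most $(2n)^re^{-d/2^r}<1$. For $u\in\{0,1\}^n$, let $\rho_i(u)$ be the lexicographic rank of $u\oplus z^i$. Given $u$ and at most $r$ other strings, consider the first position at which each of the others differs from $u$. Some $z^i$ agrees with $u$ in all these positions. For this $i$, the rank $\rho_i(u)$ is smaller than the ranks of all the others.

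Define a random point $x$ by
\[
x_i=s_i\,(\rho_i(u)+\xi_i),
\]
where $u\in\{0,1\}^n$, $s\in\{-1,1\}^d$ and $\xi\in(0,1)^d$ are uniform and independent. Let $P$ and $Q$ be its laws conditioned on $\prod_is_i=1$ and on $\prod_is_i=-1$. The $2^d$ orthants witness distance $2$.

A sample from $V_j$ is obtained by drawing $j$ such points and labelling each by the product of its signs, up to the global swap. Let $j\le r+1$. Condition on all the strings $u$ and offsets $\xi$, and suppose that the strings are distinct. Each point then has a coordinate in which its absolute value is the smallest among the $j$ points. Its sign in that coordinate has no effect on the pattern. These $j$ signs are uniform and independent of all the other signs. So the labels are uniform and independent of the pattern, exactly as under $U_j$. The strings fail to be distinct with probability at most $2^{-n}\binom j2$.
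\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $n=\lceil\log k\rceil+8$. Then $2n<20\log k$ and $2^{-n}k\le1/256$. Apply Lemma~\ref{lem:scramble} and Proposition~\ref{prop:bucket}.
\end{proof}

\begin{thebibliography}{CDVV14}

\bibitem[BFR$^+$00]{BFR00} T.~Batu, L.~Fortnow, R.~Rubinfeld, W.~D. Smith, and P.~White. Testing that distributions are close. In \emph{FOCS}, 2000.

\bibitem[CDVV14]{CDVV14} S.~Chan, I.~Diakonikolas, G.~Valiant, and P.~Valiant. Optimal algorithms for testing closeness of discrete distributions. In \emph{SODA}, 2014.

\bibitem[CLR$^+$25]{CLR25} M.~Charikar, A.~Lassota, P.~Ramakrishnan, A.~Vetta, and K.~Wang. Six candidates are often enough to win a voter majority. In \emph{STOC}, 2025.

\bibitem[DK16]{DK16} I.~Diakonikolas and D.~M. Kane. A new approach for testing properties of discrete distributions. In \emph{FOCS}, 2016.

\bibitem[DKL24]{DKL24} I.~Diakonikolas, D.~M. Kane, and S.~Liu. Testing closeness of multivariate distributions via Ramsey theory. In \emph{STOC}, 2024. arXiv:2311.13154.

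\bibitem[DKN15]{DKN15} I.~Diakonikolas, D.~M. Kane, and V.~Nikishkin. Optimal algorithms and lower bounds for testing closeness of structured distributions. In \emph{FOCS}, 2015. arXiv:1508.05538.

\bibitem[DKP19]{DKP19} I.~Diakonikolas, D.~M. Kane, and J.~Peebles. Testing identity of multidimensional histograms. In \emph{COLT}, 2019.

\bibitem[Fis84]{Fis84} P.~C. Fishburn. Probabilistic social choice based on simple voting comparisons. \emph{Review of Economic Studies}, 51, 1984.

\bibitem[JMW20]{JMW20} Z.~Jiang, K.~Munagala, and K.~Wang. Approximately stable committee selection. In \emph{STOC}, 2020.

\bibitem[Pan08]{Pan08} L.~Paninski. A coincidence-based test for uniformity given very sparsely sampled discrete data. \emph{IEEE Transactions on Information Theory}, 54, 2008.

\bibitem[Ram30]{Ram30} F.~P. Ramsey. On a problem of formal logic. \emph{Proceedings of the London Mathematical Society}, 30, 1930.

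\bibitem[Sio58]{Sio58} M.~Sion. On general minimax theorems. \emph{Pacific Journal of Mathematics}, 8, 1958.

\bibitem[Spe71]{Spe71} J.~Spencer. Minimal scrambling sets of simple orders. \emph{Acta Mathematica Academiae Scientiarum Hungaricae}, 22, 1971.

\bibitem[Val11]{Val11} P.~Valiant. Testing symmetric properties of distributions. \emph{SIAM Journal on Computing}, 40, 2011.

\end{thebibliography}

\appendix
\section*{Appendix}

\section{Proof of Proposition~\ref{prop:discrete}}\label{app:discrete}

We use the following result.

\begin{theorem}[\cite{CDVV14}]\label{thm:l2}
If discrete distributions $p',q'$ satisfy $\|p'\|_2,\|q'\|_2\le b$, then $O(b/\xi^2)$ samples distinguish $p'=q'$ from $\|p'-q'\|_2\ge\xi$ with probability at least $2/3$.
\end{theorem}

Write $\mu_B=p_B-q_B$ and $\nu_B=p_B+q_B$. Following~\cite{DK16}, draw $\Poi(2n)$ samples from $(p+q)/2$, and let $N_B\sim\Poi(n\nu_B)$ be the count of $B$. Split each $B$ into $1+N_B$ equally likely parts. This gives distributions $p',q'$ from which we can sample, and they are equal if $p=q$. Since $\E[1/(1+N_B)]\le1/(n\nu_B)$, we have $\E\|p'+q'\|_2^2\le2/n$. So $\|p'+q'\|_2^2\le200/n$ with probability at least $0.99$.

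Let $a_B=\mu_B^2/(1+n\nu_B)$ and $\gamma=\sum_Ba_B$. By Cauchy--Schwarz,
\[
\gamma^2\le\Big(\sum_B\frac{\mu_B^2}{1+N_B}\Big)\Big(\sum_Ba_B\,\frac{1+N_B}{1+n\nu_B}\Big).
\]
The first factor is $\|p'-q'\|_2^2$, and the second has expectation $\gamma$. Hence $\|p'-q'\|_2^2\ge\gamma/100$ with probability at least $0.99$.

Apply Theorem~\ref{thm:l2} with $b^2=200/n$ and $\xi^2=1/(100m\sqrt n)$. Abort if the Poisson draw exceeds $200n$, which has probability at most $0.01$. The test uses $O(n+m)=O(m)$ samples and is correct with probability at least $0.63$. A majority vote over $O(\log(1/\beta))$ independent repetitions completes the proof. \qed

\section{Two Points Do Not Suffice in Six Dimensions}\label{app:six}

\begin{proposition}
There is no $c>0$ for which $(6,2,c)$ is admissible.
\end{proposition}

\begin{proof}
Let $\lambda_s$ be the measure $dx_1dx_2$ on the triangle $\{x\in\R^3_{\ge0}:x_1+x_2+x_3=s\}$. For small $\eta>0$, put $\mu_0=\lambda_{1+\eta}-\lambda_1$, so that $\mu_0(\R^3)\ge\eta$. Let $B$ be the box spanned by two points of the support. The function $s\mapsto\lambda_s(B)$ is a convolution of three indicators of intervals. It is symmetric about a point of $[1,1+\eta]$, and its derivative is $4$-Lipschitz. Hence $|\mu_0(B)|\le4\eta^2$.

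For each sign vector $\sigma\in\{-1,1\}^6$, push $\mu_0$ forward under the map with coordinates $\sigma_i(1+x_i)$ and $\sigma_{i+3}(3-x_i)$, for $i=1,2,3$. Let $\mu$ be the sum of these measures with weights $\prod_i\sigma_i$, and let $\nu=|\mu|$. The distribution function of $\mu$ is
\[
F(a)=\mu_0\big(\{x:\ 1+x_i>|a_i|\text{ and }3-x_i>|a_{i+3}|\text{ for }i=1,2,3\}\big).
\]
If $a$ lies on the grid of two points of the support, the set on the right is empty or is the interior of a box $B$ as above. So $|F(a)|\le4\eta^2$. On the other hand, $\mu([-4,0]^6)=F(0)\ge\eta$. Letting $\eta\to0$ proves the claim.
\end{proof}

\end{document}
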